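# Strong asymptotic freeness of Biane–Perelomov–Popov matrices in every semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Novak and Śniady proved that the quantum random matrices attached to irreducible representations of $U(N)$ are asymptotically free whenever $N\to\infty$ and $\hbar\to0$. We prove that they are *strongly* asymptotically free, with no relation assumed between $\hbar$ and $N$. We also obtain the optimal error $O(\hbar^2+N^{-2})$ for mixed moments, and we prove asymptotic freeness without moment assumptions. As applications, we locate the extreme particles of the Littlewood–Richardson process and the first row of a random component of an outer product of symmetric group representations.

## 1. Introduction

### 1.1 Setting

Let $N\ge2$, $0<\hbar\le1$ and
$$\varepsilon=\max(\hbar,1/N).$$
Let $(V_s,\rho_s)$, $1\le s\le m$, be irreducible unitary representations of $U(N)$ with signatures $\lambda^s$. Put $V=V_1\otimes\dots\otimes V_m$ and $\mathcal A=\operatorname{End}V$. Let $\mathbb E$ be the normalized trace of $\mathcal A$, and let $\operatorname{tr}:M_N\otimes\mathcal A\to\mathcal A$ be the normalized partial trace. All norms $\|\cdot\|_p$ refer to normalized traces, and $C$ denotes absolute constants.

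The *Biane–Perelomov–Popov (BPP) matrices* are the self-adjoint elements
$$A_s=\hbar\sum_{i,j}e_{ij}\otimes\rho_s(e_{ij})\in M_N\otimes\mathcal A .$$
By the Perelomov–Popov formula [CNS, Theorem 2.2], the law of $A_s$ under $\mathbb E\operatorname{tr}$ is $\mu[\lambda^s]$, where
$$\mu[\lambda]=\frac1N\sum_i\prod_{j\ne i}\Big(1-\frac{\hbar}{\xi_i-\xi_j}\Big)\delta_{\xi_i},\qquad \xi_i=\hbar(\lambda_i+N-i).\tag{1}$$
The support consists of the *particles* $\xi_i$ with $i=N$ or $\lambda_i>\lambda_{i+1}$. Its minimum is $\hbar\lambda_N$. Comparing residues shows that the Cauchy transform satisfies
$$1-\hbar N\,G_{\mu[\lambda]}(z)=\prod_i\Big(1-\frac{\hbar}{z-\xi_i}\Big).\tag{2}$$

Let $a_1,\dots,a_m$ be free self-adjoint variables with exactly the laws $\mu[\lambda^s]$. Free variables are always taken in a C\*-algebra with a faithful trace $\tau$. A *semiclassical limit* is a sequence of the above data with $m$ fixed and $\varepsilon\to0$.

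### 1.2 Previous results

Biane [B95] proved asymptotic freeness when $\hbar$ decays superpolynomially, and Collins and Śniady [CS] treated $\hbar=o(1/N)$. Bufetov and Gorin [BG] proved a law of large numbers for $\hbar=1/N$ and conjectured freeness in that regime.

The best general result I know is [CNS, Theorems 1.3 and 1.4]. It says that, for $m=2$ and in any semiclassical limit, convergence of all moments of each $A_s$ implies asymptotic freeness and a law of large numbers. The error in mixed moments is $O(\hbar+N^{-2})$, and Problem 3.1 of [CNS] asks whether the order $\hbar$ is attained.

These results do not control outlying eigenvalues. For classical random matrices, strong convergence is due to Haagerup–Thorbjørnsen [HT] and Collins–Male [CM]. For tensor products at $\hbar=1/N$, Ahn [A] proved Airy fluctuations at the edge, assuming that each limit measure is repeated among the factors at least a measure-dependent number of times. Where it applies, his conclusion is finer than Corollary E(i) below, which needs no such assumption. I know of no earlier strong convergence theorem for BPP matrices.

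### 1.3 New results

**Theorem A (strong asymptotic freeness).** In a semiclassical limit, suppose that each $\mu[\lambda^s]$ converges weakly to a compactly supported $\mu_s$, and that the supports converge in Hausdorff distance. Let $b_s$ be free with laws $\mu_s$. Then there are projections $\Pi_N\in\mathcal A$, with $\mathbb E\Pi_N\ge1-\exp(-\varepsilon^{-1/5})$ for large $N$, such that for every noncommutative polynomial $P$,
$$\mathbb E\operatorname{tr}P(A)\to\tau(P(b)),\qquad \|P(A)(1\otimes\Pi_N)\|\to\|P(b)\|.$$

The projections are the quantum form of "with high probability", and they cannot be omitted. Indeed, the component with signature $\lambda^1+\lambda^2$ always forces $\min\operatorname{spec}(A_1+A_2)=\min\operatorname{spec}A_1+\min\operatorname{spec}A_2$.

For self-adjoint $X\in M_N\otimes\mathcal A$ and $T\subset\mathbb R$, the *event* $\{\operatorname{spec}X\subset T\}$ is the largest projection $\Pi\in\mathcal A$ with $1\otimes\Pi\le1_T(X)$. Equivalently, it projects onto the kernel of $\operatorname{tr}1_{T^c}(X)$. We write $\mathbb P(\operatorname{spec}X\not\subset T)=1-\mathbb E\Pi$. For commutative $\mathcal A$ these are the usual notions.

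Call a polynomial *normalized* if the absolute values of its coefficients sum to at most $1$.

**Theorem B (no outliers).** Suppose $\|A_s\|\le1$ for all $s$. Let $P$ be a normalized self-adjoint polynomial of degree at most $d$, where $d\ge1$. For $0<\delta\le1$,
$$\mathbb P\big(\operatorname{spec}P(A)\not\subset\operatorname{spec}P(a)+(-\delta,\delta)\big)\le Cm^2\varepsilon^{-3}\exp\Big(-\frac{\delta}{3d\,\varepsilon^{1/4}}\Big).$$

Both theorems rest on the following comparison, in which $\Delta=N^{-1}+L^2\hbar$.

**Theorem C.** Consider either of these cases:

- **(a)** $w=x_{s_1}\cdots x_{s_\ell}$, with $L=\ell$ and $M=\max(1,\max_s\|A_s\|_{2\ell})^\ell$;
- **(b)** $w=e^{i\beta_1x_{s_1}}\cdots e^{i\beta_\ell x_{s_\ell}}$ for real $\beta_j$, with $L=\sum_j(1+|\beta_j|)$ and $M=1$.

Then, for arbitrary signatures,
$$|\mathbb E\operatorname{tr}w(A)-\tau(w(a))|\le CL^4\Delta^2M,\tag{3}$$
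$$\|\operatorname{tr}w(A)-\mathbb E\operatorname{tr}w(A)\|_2\le CL\Delta M.\tag{4}$$

**(c)** Let $A$ and $P$ be as in Theorem B. Let $p\ge1$ be an integer, $\eta=\operatorname{Im}z\in(0,1]$, and $L=pd/\eta$. Then
$$\left|\log\frac{\mathbb E\operatorname{tr}|z-P(A)|^{-2p}}{\tau(|z-P(a)|^{-2p})}\right|\le CL^4\Delta^2.\tag{5}$$

Case (a) gives the main theorem of [CNS], under its original hypotheses, with error $O(\varepsilon^2)$. Section 6 shows that this is optimal and answers their Problem 3.1. Case (b) is asymptotic freeness with no moment hypothesis.

For the applications, let $\lambda$ be a random signature whose probability is the relative dimension of its isotypic component in $V$. Its particles form the *Littlewood–Richardson process*.

**Corollary D.** In a semiclassical limit, suppose that $\mu[\lambda^s]\to\mu_s$ weakly, where the $\mu_s$ are probability measures. Put $\mu=\mu_1\boxplus\dots\boxplus\mu_m$. The following hold in probability.

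1. $\mu[\lambda]\to\mu$ weakly.
2. If the $\|A_s\|$ stay bounded and $\hbar\lambda^s_N\to\min\operatorname{supp}\mu_s$ for all $s$, then $\hbar\lambda_N\to\min\operatorname{supp}\mu$.
3. Under the hypotheses of Theorem A, $\operatorname{supp}\mu[\lambda]\to\operatorname{supp}\mu$ in Hausdorff distance.

**Corollary E.** (i) Let $\hbar=1/N$. Suppose that the counting measure $\frac1N\sum_i\delta_{\xi_i}$ of each $\lambda^s$ converges weakly to a compactly supported $\sigma_s$, and that its two extreme particles converge to the extreme points of $\operatorname{supp}\sigma_s$. Then the two extreme particles of $\lambda$ converge in probability to the extreme points of the support of the quantized free convolution $\sigma_1\otimes\dots\otimes\sigma_m$ of [BG].

(ii) Let $\kappa^1,\dots,\kappa^m$ be Young diagrams of total size $k\to\infty$, with $O(\sqrt k)$ rows and columns. Suppose that their Kerov transition measures, rescaled by $k^{-1/2}$, converge weakly to $\mu_s$, and that $\kappa^s_1/\sqrt k\to\max\operatorname{supp}\mu_s$. Sample $\nu$, by relative dimension, from the outer product of the corresponding symmetric group representations. Then, in probability,
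$$\nu_1/\sqrt k\to\max\operatorname{supp}(\mu_1\boxplus\dots\boxplus\mu_m).$$

The limit shape in (ii) is due to Biane [B98]. It does not by itself bound $\nu_1$ from above.

### 1.4 Method and inputs

We interpolate between Gaussian matrices and bound the derivative by crossing terms. This strategy comes from Collins–Guionnet–Parraud [CGP] and Bandeira–Boedihardjo–van Handel [BBvH]. Writing unitaries as functions of GUE matrices goes back to [HT, CM], and the use of unitary invariance of BPP matrices to [B98].

There are two new ingredients. Lemma 2 bounds crossings when the matrix entries do not commute. Lemma 3 converts traces into probabilities at a cost $O(\varepsilon^{-2})$ instead of $N^2$, which lets $\hbar$ decay arbitrarily slowly.

Besides textbook representation theory and Gaussian calculus, we use three facts.

- **(F1)** Independent GUE matrices are asymptotically free, in expectation, from each other and from bounded deterministic matrices having a limit distribution [NS, Lecture 22].
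- **(F2)** If each member of a finite free family converges strongly, meaning that traces and norms of all polynomials converge, then the family converges strongly to the free family of the limits [Sk, Pi].
- **(F3)** Free additive convolution is weakly continuous [BV].

## 2. Three properties of BPP matrices

**Invariance.** Direct computation shows that $A_s$ commutes with $\bar U\otimes\rho_s(U)$ for $U\in U(N)$. Hence, for any $U_1,\dots,U_m\in U(N)$, the tuple $(U_sA_sU_s^*)_s$ is conjugate to $(A_s)_s$ by a single unitary of $\mathcal A$.

**Scalar traces.** By invariance and Schur's lemma, $\operatorname{tr}f(A_s)$ is a scalar for every function $f$.

**Commutation.** For $T=\sum e_{ij}\otimes T_{ij}$, define the two *legs*
$$T^{(1)}=\sum e_{ij}\otimes1\otimes T_{ij},\qquad T^{(2)}=\sum1\otimes e_{ij}\otimes T_{ij}.$$
They share the same copy of $\mathcal A$. A matrix with scalar entries in one leg commutes with everything in the other leg.

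Let $\Sigma=\sum e_{ij}\otimes e_{ji}\otimes1$ be the flip. The relations of $\mathfrak{gl}_N$ read $[A_s^{(1)},A_s^{(2)}]=\hbar[A_s^{(1)},\Sigma]$. Thus $A_s^{(1)}$ commutes with $A_s^{(2)}-\hbar\Sigma$. Entries of different $A_s$ commute, so for every $f$,
$$[f(A_s)^{(1)},A_r^{(2)}]=\delta_{sr}\,\hbar\,[f(A_s)^{(1)},\Sigma].\tag{6}$$
The same identity holds with the legs exchanged.

## 3. Proof of Theorem C

### 3.1 The interpolation

Let $\theta\in(0,2)$ be the first positive zero of $J_1(2\theta)/\theta$, the characteristic function of the standard semicircle law. Numerically, $\theta\approx1.916$.

Fix $D\ge1$, put $n=ND$, and embed $M_N$ in $M_n=M_N\otimes M_D$. Write $\psi=\operatorname{tr}_n\otimes\mathbb E$. For a tuple $Y$ of Hermitian matrices in $M_n$, put
$$X_s(Y)=e^{i\theta Y_s}A_se^{-i\theta Y_s}.$$
In cases (a) and (b), let $F(Y)=w(X(Y))$. In case (c), let
$$R(Y)=\eta\,(z-P(X(Y)))^{-1},\qquad F=(RR^*)^p .$$
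Note that $R$ is a normal contraction.

Take independent standard GUE matrices $G_s\in M_N$ and $\widetilde G_s\in M_n$, and write $\mathbf E$ for classical expectation. Set
$$Y_s(t)=\sqrt{1-t}\,G_s+\sqrt t\,\widetilde G_s,\qquad\Phi(t)=\mathbf E\psi(F(Y(t))).$$

By invariance, $\Phi(0)$ equals $\mathbb E\operatorname{tr}w(A)$ in cases (a) and (b). In case (c) it equals $\eta^{2p}\,\mathbb E\operatorname{tr}|z-P(A)|^{-2p}$.

As $D\to\infty$ with everything else fixed, $\Phi(1)$ tends to the same expression in $a$. To see this, use (F1) and polynomial approximation. The matrices $e^{i\theta\widetilde G_s}$ converge in distribution, jointly with $M_N$, to unitaries $u_s$ that are free from each other and from $M_N$. Our choice of $\theta$ gives $\tau(u_s)=0$.

If $\mathbb E\operatorname{tr}f(A_s)=0$, then $\operatorname{tr}f(A_s)=0$, because this partial trace is scalar. So $f(A_s)$ is a sum of elementary tensors with traceless first factors. For traceless $B_j\in M_N$ and $s_j\ne s_{j+1}$, the product
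$$u_{s_1}B_1u_{s_1}^*\,u_{s_2}B_2u_{s_2}^*\cdots u_{s_k}B_ku_{s_k}^*$$
is alternating and centered, so it has trace zero. The elements $u_sA_su_s^*$ are therefore free under $\tau\otimes\mathbb E$, with laws $\mu[\lambda^s]$. Since $\|X_s\|=\|A_s\|$, convergence of moments extends to exponentials and resolvents.

Put $M_t=M$ in cases (a) and (b), and $M_t=\Phi(t)>0$ in case (c). To prove (3) and (5), it now suffices to show that
$$|\Phi'(t)|\le CL^4\Delta^2M_t\qquad(0<t<1).\tag{7}$$

### 3.2 Words and their expansions

A *word* is a formal product of the letters below. Its *weight* is the sum of their weights.

| Letter | Weight |
|---|---|
| $e^{i\alpha Y_s}$, $\alpha\in\mathbb R$ | $\lvert\alpha\rvert$ |
| an auxiliary unitary of $M_n$, not depending on $Y$ | $0$ |
| $A_s$ | $1$ |
| $e^{i\beta A_s}$, $\beta\in\mathbb R$ | $1+\lvert\beta\rvert$ |
| $R(Y)$ or $R(Y)^*$ | $5d/\eta$ |

Thus $X_s$ has weight at most $5$, and $F$ has weight at most $10L$. A *combination of mass at most $K$* is an integral against a complex measure of total variation at most $K$. Write $\partial_{s,H}$ for the derivative in $Y_s$ in the direction $H$.

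**Lemma 1.** Let $v,v'$ be words of weight at most $\Lambda$.

**(D)** The derivative $\partial_{s,H}v$ is a combination of products $v_1Hv_2$, where $v_1,v_2$ are words. The measure does not depend on $H$ or $Y$. The masses, summed over $s$, are at most $\Lambda$.

**(C)** The commutator $[v^{(1)},v'^{(2)}]$ is a combination, of mass at most $2\hbar\Lambda^2$, of products of one $\Sigma$ and at most seven words, each placed in one leg. Here different letters may be evaluated at different tuples $Y$.

In both expansions the new words have weight at most $2\Lambda$, and each term has at least as many resolvent letters as the original expression. If there were no resolvent letters, none appear, and the number of letters $A_s$ does not increase.

*Proof.* Every derivation $\partial$ satisfies
$$\partial e^{i\alpha Z}=i\int_0^\alpha e^{i\gamma Z}(\partial Z)e^{i(\alpha-\gamma)Z}\,d\gamma,\qquad\partial R=\eta^{-1}R\,\partial(P(X))\,R,\tag{8}$$
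and likewise for $R^*$. Moreover, $P(X)$ is a combination of mass at most $1$ of resolvent-free words of weight at most $5d$. The Leibniz rule now gives (D).

For (C), apply the Leibniz rule and the second formula of (8) in each leg. Letters with scalar entries contribute nothing. What remains are terms
$$v_1^{(1)}v_1'^{(2)}\,[g^{(1)},h^{(2)}]\,v_2'^{(2)}v_2^{(1)},$$
where the letters $g,h$ are functions of the same $A_s$. If $h=A_s$, the inner commutator is $\hbar[g^{(1)},\Sigma]$ by (6). If $h=e^{i\beta A_s}$, then (6) and (8) show that it is
$$i\hbar\int_0^\beta e^{i\gamma A_s^{(2)}}[g^{(1)},\Sigma]\,e^{i(\beta-\gamma)A_s^{(2)}}d\gamma .$$
In either case its mass is at most $2\hbar$ times the weight of $h$. This proves (C). The claims about weights and letters can be read off from these formulas. ∎

### 3.3 The crossing estimate

Fix $t$. On random elements of $M_n\otimes M_n\otimes\mathcal A$ we use the tracial state
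$$\varphi=\mathbf E\circ(\operatorname{tr}_n\otimes\operatorname{tr}_n\otimes\mathbb E).$$
There are two flips: $\Sigma$ exchanges the factors $\mathbb C^N$, and $\widetilde\Sigma$ exchanges the factors $\mathbb C^n$.

Consider a product of flips and of at most $C$ words, each of weight at most $CL$ and each placed in one leg. Its letters are evaluated at random tuples, each having the law of $Y(t)$. Call the product *admissible* if:

- in case (a), it has no resolvent letter and at most $\ell$ letters $A_s$;
- in case (b), all its letters are unitary;
- in case (c), it has at least $2p$ resolvent letters.

Lemma 1 preserves these conditions, with a larger $C$. We apply it a bounded number of times, so all constants remain absolute.

The noncommutative Hölder inequality gives
$$|\varphi(T)|\le M_t\qquad\text{for admissible }T.\tag{9}$$
In case (c), this holds because all letters are contractions and each resolvent letter has $L^{2p}(\varphi)$-norm exactly $\Phi(t)^{1/2p}$.

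**Lemma 2.** (i) If an admissible product $T$ contains exactly one flip, then $|\varphi(T)|\le C\Delta M_t$.

(ii) Let $W$ be Haar distributed on $U(N)\otimes1_D$ or on $U(n)$, independently of words $y_1,\dots,y_4$. If
$$T=(y_1Wy_2)^{(1)}(y_3W^*y_4)^{(2)}$$
is admissible, then $|\varphi(T)|\le C\Delta^2M_t$.

*Proof.* (i) Move the flip to the front by traciality. Then use at most $C$ exchanges of adjacent words to put all first-leg words before all second-leg words. By Lemma 1(C) and (9), the total error is at most $C\hbar L^2M_t$. The sorted product has one of the two traces
$$\varphi(\widetilde\Sigma\,v^{(1)}v'^{(2)})=\frac1n\,\mathbf E\psi(vv'),\qquad\varphi(\Sigma\,v^{(1)}v'^{(2)})=\frac1N\,\mathbf E\psi(UvU^*v'),$$
where $U$ is an independent Haar element of $1_N\otimes U(D)$. By (9), applied to products lying in one leg, both are at most $M_t/N$ in absolute value.

(ii) Substitute
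$$y_2^{(1)}y_3^{(2)}=y_3^{(2)}y_2^{(1)}+[y_2^{(1)},y_3^{(2)}].$$
Since $W$ has scalar entries, the first summand contributes
$$\varphi\big(y_1^{(1)}y_3^{(2)}\,W^{(1)}W^{*(2)}\,y_2^{(1)}y_4^{(2)}\big).$$
The average of $W^{(1)}W^{*(2)}$ is $\Sigma/N$ or $\widetilde\Sigma/n$. By (i), this contribution is at most $CN^{-1}\Delta M_t$.

By Lemma 1(C), the second summand gives a combination, of mass at most $C\hbar L^2$, of admissible products with exactly one flip. By (i), it contributes at most $C\hbar L^2\Delta M_t$. ∎

### 3.4 Proof of (7)

Let $H$ and $\widetilde H$ be independent copies of $G_1$ and $\widetilde G_1$. Words are smooth in $Y$ with bounded derivatives, so Gaussian integration by parts gives
$$\Phi'(t)=\frac12\sum_s\mathbf E\psi\Big(\big(\partial_{s,\widetilde H}^2F-\partial_{s,H}^2F\big)(Y(t))\Big).$$

Let $W_0$ and $W_1$ be independent Haar elements of $U(N)\otimes1_D$ and $U(n)$. Then
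$$\mathbf E[H\otimes H]=\mathbf E[W_0\otimes W_0^*],\qquad\mathbf E[\widetilde H\otimes\widetilde H]=\mathbf E[W_1\otimes W_1^*].$$
Apply Lemma 1(D) twice and use traciality. It follows that $\Phi'(t)$ is a combination, of mass at most $CL^2$, of differences
$$\mathbf E\psi(W_1vW_1^*v')-\mathbf E\psi(W_0vW_0^*v').\tag{10}$$
Here $v,v'$ are words in $Y(t)$ without auxiliary unitaries, and $vv'$ is admissible.

Let $\bar v,\bar v'$ be their conditional expectations given $G=(G_s)$. Conjugation by $1_N\otimes U(D)$ fixes $G$ and $A$, and preserves the law of $\widetilde G$. Hence $\bar v\in M_N\otimes1_D\otimes\mathcal A$. Averaging $\bar v$ over conjugation by $W_0$ or by $W_1$ therefore gives the same result. So (10) equals $\Gamma_1-\Gamma_0$, where
$$\Gamma_j=\mathbf E\psi(W_jvW_j^*v')-\mathbf E\psi(W_j\bar vW_j^*\bar v').$$

We use the Gaussian covariance identity. For independent standard Gaussian vectors $g,g'$, it reads
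$$\mathbf E[f(g)h(g)]-\mathbf Ef(g)\,\mathbf Eh(g)=\int_0^1\mathbf E\big[\nabla f(g)\cdot(\nabla h)(ug+\sqrt{1-u^2}\,g')\big]\,du .$$
Let $\widetilde G'$ be an independent copy of $\widetilde G$, and put
$$Y^u=\sqrt{1-t}\,G+\sqrt t\,\big(u\widetilde G+\sqrt{1-u^2}\,\widetilde G'\big).$$
This tuple has the law of $Y(t)$. Applying the identity conditionally on $G$ and $W_j$ gives
$$\Gamma_j=t\sum_r\int_0^1\mathbf E\psi\Big(W_j\,(\partial_{r,\widetilde H}v)(Y(t))\,W_j^*\,(\partial_{r,\widetilde H}v')(Y^u)\Big)\,du .$$

Expand both derivatives by Lemma 1(D), and use $\mathbf E_{\widetilde H}[\widetilde HZ\widetilde H]=1\otimes\operatorname{tr}_nZ$. Then $\Gamma_j$ is a combination, of mass at most $CL^2$, of terms
$$\mathbf E\psi\big(W_jy_1\widetilde Hy_2W_j^*y_3\widetilde Hy_4\big)=\varphi\big((y_4W_jy_1)^{(1)}(y_2W_j^*y_3)^{(2)}\big).$$
The product on the right is admissible, and $W_j$ is independent of the $y_i$. Lemma 2(ii) bounds each term by $C\Delta^2M_t$. This proves (7), and hence (3) and (5).

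### 3.5 Proof of (4)

The group $U(N)^m$ acts on $\mathcal A$ by conjugation, and its invariants are the scalars. On an irreducible representation of $U(N)$ with signature $\gamma\ne0$, the quadratic Casimir has eigenvalue
$$\sum_i\gamma_i^2+\sum_{i<j}(\gamma_i-\gamma_j)\ge N.$$
Thus every $Z\in\mathcal A$ satisfies
$$\|Z-\mathbb EZ\|_2^2\le\frac1N\sum_{s,i,j}\|[\rho_s(e_{ij}),Z]\|_2^2=\hbar^{-2}\sum_s\|[A_s,1\otimes Z]\|_2^2.\tag{11}$$

Take $Z=\operatorname{tr}w(A)$. Then $[A_s,1\otimes Z]=\operatorname{tr}^{(2)}[A_s^{(1)},w(A)^{(2)}]$, where $\operatorname{tr}^{(2)}$ is the normalized trace on the second leg. By (6), this is $\hbar$ times a signed sum of terms $\operatorname{tr}^{(2)}(u^{(2)}\Sigma v^{(2)})$ with $w(A)=uv$. There are $2\ell$ terms in total over all $s$. We have
$$\operatorname{tr}^{(2)}(u^{(2)}\Sigma v^{(2)})=\frac1N\,vu+\operatorname{tr}^{(2)}\big([u^{(2)},v^{(1)}]\Sigma\big).$$
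By Lemma 1(C) and Hölder's inequality, this has $L^2$-norm at most $(N^{-1}+2\hbar L^2)M$. Substituting in (11) gives (4), and completes the proof of Theorem C. ∎

## 4. Proofs of Theorems A and B

For a partition $\kappa$, let $V(\kappa)$ be the corresponding representation of $U(N)$ and $f^\kappa$ the number of standard tableaux. Write $c(\square)$ for the content of a box. We use the classical formula
$$\dim V(\kappa)=\frac{f^\kappa}{|\kappa|!}\prod_{\square\in\kappa}(N+c(\square)).\tag{12}$$

**Lemma 3.** Suppose $\|A_s\|\le1$ for all $s$. For every self-adjoint polynomial $P$ and every $T\subset\mathbb R$,
$$\mathbb P(\operatorname{spec}P(A)\not\subset T)\le16m^2\varepsilon^{-2}\,\mathbb E\operatorname{tr}1_{T^c}(P(A)).$$

*Proof.* Let $E$ be the range of $q=1_{T^c}(P(A))$. By invariance, $E$ is a subrepresentation of $(\mathbb C^N)^*\otimes V$. Let $E'\subset V$ be the image of the equivariant contraction $\mathbb C^N\otimes E\to V$. The event $\{\operatorname{spec}P(A)\subset T\}$ projects onto the orthogonal complement of $E'$. Hence
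$$\mathbb P(\operatorname{spec}P(A)\not\subset T)=\frac{\dim E'}{\dim V},\qquad\mathbb E\operatorname{tr}q=\frac{\dim E}{N\dim V}.$$
Since $\dim E'\le N\dim E$, the lemma holds if $N\le4m/\varepsilon$. We may therefore assume $N>4m/\varepsilon$, which forces $\varepsilon=\hbar$.

Write $V_s=\det^{\lambda_1^s}\otimes V(\kappa^s)^*$, where $\kappa^s_j=\lambda^s_1-\lambda^s_{N+1-j}$. Let $r_s$ be the number of rows of $\kappa^s$. By (1), the spectrum of $A_s$ has diameter $\hbar(\kappa_1^s+r_s)$, and this is at most $2$. Therefore $r_s\le2/\hbar$ and $|\kappa^s|\le\hbar^{-2}$.

Put $k=\sum_s|\kappa^s|\le m\hbar^{-2}$, and disregard the common determinant twist. Every irreducible component of $V$ is $V(\kappa)^*$ for a partition $\kappa$ of $k$ with at most $2m/\hbar<N/2$ rows. By Pieri's rule, every component of $E$ is $V(\nu)^*$ for a partition $\nu$ of $k+1$ with at most $N/2+1$ rows.

Fix one such summand of $E$. The product $\mathbb C^N\otimes V(\nu)^*$ is multiplicity free. Among its components, only the $V(\kappa)^*$ with $\kappa$ obtained by removing a box from $\nu$ can occur in $V$. All contents of $\nu$ are at least $-N/2$, and $\sum_{\kappa\nearrow\nu}f^\kappa=f^\nu$. So (12) gives
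$$\sum_{\kappa\nearrow\nu}\frac{\dim V(\kappa)}{\dim V(\nu)}=\sum_{\kappa\nearrow\nu}\frac{f^\kappa}{f^\nu}\,\frac{k+1}{N+c(\nu/\kappa)}\le\frac{2(k+1)}N.$$
Summing over an irreducible decomposition of $E$ yields $\dim E'\le2(k+1)\dim E/N$. Finally, $2(k+1)\le4m\varepsilon^{-2}$. ∎

**Proof of Theorem B.** Put $\eta=\delta/2$ and $p=\lfloor\eta/(d\varepsilon^{1/4})\rfloor$. If $p=0$, the claim is trivial for large $C$. Otherwise $\delta\ge\varepsilon$ and $1\le L=pd/\eta\le\varepsilon^{-1/4}$, so
$$L^4\Delta^2\le4L^8\varepsilon^2\le4.$$

Let $S$ be the set of $x\in[-1,1]$ at distance at least $\delta$ from $\operatorname{spec}P(a)$. For $x\in S$ and $z=x+i\eta$, estimate (5) gives
$$\mathbb E\operatorname{tr}1_{[x-\eta,x+\eta]}(P(A))\le(2\eta^2)^p\,\mathbb E\operatorname{tr}|z-P(A)|^{-2p}\le C\Big(\frac{2\eta^2}{5\eta^2}\Big)^p.$$
At most $5/\delta$ such intervals cover $S$, and $\|P(A)\|\le1$. Sum over these intervals and apply Lemma 3. The result follows from $(2/5)^p\le C\exp(-\delta/(3d\varepsilon^{1/4}))$. ∎

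**Proof of Theorem A.** After dividing $\hbar$ by a constant, we may assume $\|A_s\|\le1$. Convergence of traces follows from (3). By (F2), $\|P(a)\|\to\|P(b)\|$ for every $P$.

Enumerate the normalized polynomials with coefficients in $\mathbb Q+i\mathbb Q$ as $P_1,P_2,\dots$. Let $\Pi_{N,j}$ be the event that the spectrum of $(P_j^*P_j)(A)$ lies within $\varepsilon^{1/40}$ of that of $(P_j^*P_j)(a)$. By Theorem B,
$$1-\mathbb E\Pi_{N,j}\le Cm^2\varepsilon^{-3}\exp(-c_j\varepsilon^{-9/40})\qquad\text{for some }c_j>0.$$
Set $\Pi_N=\bigwedge_{j\le J_N}\Pi_{N,j}$. Codimension is subadditive under intersection, and $9/40>1/5$. So if $J_N\to\infty$ slowly enough, then $1-\mathbb E\Pi_N\le\exp(-\varepsilon^{-1/5})$ for large $N$.

For $j\le J_N$,
$$\|P_j(A)(1\otimes\Pi_N)\|^2\le\|P_j(a)\|^2+\varepsilon^{1/40}.$$
Scaling and density give $\limsup\|P(A)(1\otimes\Pi_N)\|\le\|P(b)\|$ for every $P$.

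For the lower bound, let $r<\|P(b)\|^2$. By convergence of moments and faithfulness of $\tau$, the normalized rank of $1_{(r,\infty)}((P^*P)(A))$ has a positive lower limit. By dimension count, its range meets that of $1\otimes\Pi_N$ nontrivially for large $N$. Hence $\|P(A)(1\otimes\Pi_N)\|^2\ge r$ for large $N$. ∎

## 5. Proofs of the corollaries

**Proof of Corollary D.** The sum $S=\sum_sA_s$ is the BPP matrix of $V$. On the $\lambda$-isotypic component, $\operatorname{tr}f(S)$ is the scalar $\int f\,d\mu[\lambda]$.

(1) Fix $z$ with $\eta=\operatorname{Im}z>0$, and fix $K>0$. Let $f$ be a real continuous periodic function with $f(x)=x$ on $[-K,K]$. The normalized rank of $S-\sum_sf(A_s)$ is at most $r_K=\sum_s\mu[\lambda^s](|x|>K)$. Therefore the resolvents of $S$ and $\sum_sf(A_s)$ differ by at most $2r_K/\eta$ in $L^1$. The same holds with $a$ in place of $A$. By tightness, $r_K\to0$ as $K\to\infty$, uniformly along the sequence.

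By the Weierstrass theorems, $(z-\sum_sf(x_s))^{-1}$ can be approximated by linear combinations of the products in Theorem C(b), uniformly over self-adjoint tuples $x$. Hence (3) and (4) give
$$\Big\|\operatorname{tr}(z-S)^{-1}-\tau\Big(\big(z-\sum_sa_s\big)^{-1}\Big)\Big\|_1\to0.$$
With (F3), this says that $G_{\mu[\lambda]}(z)\to G_\mu(z)$ in probability for every such $z$, which proves (1).

For the remaining parts, Theorem B, after rescaling, gives for every $\delta>0$
$$\mathbb P\Big(\operatorname{supp}\mu[\lambda]\subset\operatorname{spec}\sum_sa_s+(-\delta,\delta)\Big)\to1.\tag{13}$$
Part (3) follows from (13), (F2) and part (1).

(2) By part (1) and (13), it suffices to prove
$$\liminf\ \min\operatorname{spec}\sum_sa_s\ge\min\operatorname{supp}\mu.$$
Let $q_s$ be the quantile function of $\mu_s$, extended by $q_s(u)=\min\operatorname{supp}\mu_s$ for $u\le0$. Fix $\delta\in(0,1)$. Eventually the quantile function of $\mu[\lambda^s]$ is at least $q_s(u-\delta)-\delta$ on $(0,1)$. For $u\le\delta$ this follows from the edge hypothesis, and for $u>\delta$ from convergence in Lévy distance.

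Evaluate these quantile functions at free uniform variables. This realizes the $a_s$ together with free variables $b_s^\delta\le a_s$ whose laws do not depend on $N$. As $\delta\to0$, the law of $b_s^\delta$ tends weakly to $\mu_s$, and its support lies in $\operatorname{supp}\mu_s-\delta$. So each $b_s^\delta$ converges strongly. By (F2), $\min\operatorname{spec}\sum_sb_s^\delta\to\min\operatorname{supp}\mu$, as required. ∎

**Proof of Corollary E.** (i) All particles are uniformly bounded, because $\sum_s\lambda^s_N\le\lambda_i\le\sum_s\lambda^s_1$. By (2), convergence of counting measures to $\sigma$ is then equivalent to convergence of the measures (1) to the measure $\mu$ determined by
$$1-G_\mu=e^{-G_\sigma}.$$
This correspondence takes quantized free convolution to free convolution [BG, Theorem 1.10].

It also preserves the left endpoint of the support. Indeed, $G_\mu=1-e^{-G_\sigma}$ is analytic and real to the left of $\operatorname{supp}\sigma$. Conversely, $1-G_\mu>1$ to the left of $\operatorname{supp}\mu$, so $G_\sigma=-\log(1-G_\mu)$ is analytic and real there.

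Corollary D now shows that the leftmost particle of $\lambda$ converges to the left endpoint of its limiting counting measure. Passing to dual representations reflects all particles by $\xi\mapsto1-N^{-1}-\xi$, which gives the right endpoint.

(ii) Take $\hbar=k^{-1/2}$ and $V_s=V(\kappa^s)^*$. First fix $k$ and let $N\to\infty$. Tensor products and outer products have the same Littlewood–Richardson multiplicities. By (12), the law of the component $V(\nu)^*$ of $V$ therefore tends to the law of $\nu$ in the statement.

By Weyl's dimension formula, the measure (1) of $V(\kappa)^*$ has, for each addable box $\square$, an atom at $-\hbar c(\square)$ of mass
$$\frac{\dim V(\kappa+\square)}{N\dim V(\kappa)}\longrightarrow\frac{f^{\kappa+\square}}{(|\kappa|+1)f^\kappa}.$$
The limit is the reflected, rescaled transition measure, and the smallest atom is $-\hbar\kappa_1$. Choose $N=N(k)\ge k$ so large that all these approximations hold within $1/k$ in total variation. Corollary D(2) gives the claim. ∎

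## 6. Optimality of the rate and the quantum part

**Optimality.** Let $B_s=A_s-\operatorname{tr}A_s$, and let $v_s$ and $t_s$ be its second and third moments. Centering preserves invariance and (6), so the Weingarten formulas of [CNS, §3] apply to $B_1,B_2$. Only the three-cycles contribute. For bounded moments they give
$$\mathbb E\operatorname{tr}(B_1B_2)^3=\Big(\hbar v_1-\frac{t_1}N\Big)\Big(\hbar v_2-\frac{t_2}N\Big)+O(\varepsilon^2N^{-2}),$$
whereas the free value is $0$.

Take $V_1=V_2=V(\kappa)^*$, where $\kappa$ is a rectangle with $k=\lfloor1/\hbar\rfloor$ columns and $r=\lfloor1/(10\varepsilon)\rfloor$ rows. The law (1) has two atoms, at $-\hbar k$ and $\hbar r$. The first has mass $r(N+k)/(N(k+r))$, which lies in $[1/12,1/4]$ for small $\varepsilon$. Thus $v_s$ and $-t_s$ are bounded below by positive constants. The order $\varepsilon^2$ in (3) is therefore attained in every semiclassical scaling.

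**Problem 3.1 of [CNS].** That paper writes a mixed moment as $\mathrm{Classical}_N+\hbar\,\mathrm{Quantum}_N$, proves $\mathrm{Quantum}_N=O(1)$, and asks whether this bound can be attained. In a semiclassical limit with convergent moments it cannot:
$$\mathrm{Quantum}_N=O(\hbar+N^{-1}).$$

By [CNS, §§2 and 4], $\mathrm{Classical}_N=\tau(w(a))+O(N^{-2})$. Also, $\mathrm{Quantum}_N$ is a polynomial in $\hbar$ and the individual moments, whose coefficients are rational functions of $N$ bounded at infinity. Hence $\mathrm{Quantum}_N=Q_0+O(\varepsilon)$, where $Q_0$ is a universal polynomial in the moments.

To identify $Q_0$, take $\hbar=N^{-3/2}$. Then (3) gives $\mathrm{Quantum}_N=O(N^{-1/2})$, so $Q_0$ vanishes at the limiting moments. Every pair of compactly supported measures arises as a limit in this scaling: round their quantiles to $\hbar\mathbb Z$ to define $\hbar\lambda^s_i$, and use (2). The corresponding moment vectors form a set with nonempty interior. Therefore $Q_0=0$.

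I do not claim that the exponent $1/4$ in Theorem B is optimal.
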